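# A short proof of the Atar–Shwartz theorem on routing with sampled service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a critically loaded queue with $n$ exponential servers of unknown rates. Atar and Shwartz proved that one service-time sample from each of $n^{1/2+\varepsilon}$ random servers suffices for asymptotically optimal routing. We give a short proof. The main step is a counting argument at the last time a low-priority server started a job. The proof needs only $r$ samples with $r/\sqrt n\to\infty$, which is sharp for this policy, and it makes no assumption on which servers are initially idle.

## 1. Previous work and what is new

Halfin and Whitt [7] introduced the many-server heavy-traffic regime. Armony [1] proved that fastest-server-first routing is asymptotically optimal in this regime for finitely many server pools. Atar [2] found the diffusion limit of that policy for random service rates. Büke and Qin [6] later developed a measure-valued framework for such limits. Fastest-server-first routing requires the true rates.

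Atar and Shwartz [3] showed that a ranking based on $\lfloor n^{1/2+\varepsilon}\rfloor$ single samples attains the same diffusion limit (their Theorem 2.1), and that no non-idling policy does better (their Theorem 2.2). Theirs is the only earlier proof of the sampling result that I know. We prove both theorems, with three simplifications.

1. **High-priority servers are rarely idle.** In [3] this is the main estimate. It uses a separate Poisson representation and functional limit theorem for the high-priority group, a drift computation, and a split into short and long excursions. We look at the low-priority group instead. A counting argument and the law of large numbers for one binomial variable replace those steps.
2. **Low-priority servers are slow.** In [3] this uses two Chernoff bounds and a passage from sample values to ranks. We use one explicit threshold, the inequality $e^u\ge u^+$, and Chebyshev's inequality.
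3. **One pathwise sandwich gives both theorems.** No partition into rate classes with their own Poisson processes is needed, and no Skorokhod representation.

The statement is also stronger in two ways. Any sample size with $r/\sqrt n\to\infty$ is allowed, and the initially idle servers need not be the lowest ranked. Section 4, which is not part of the proof, shows that the sample size cannot be reduced further.

The decomposition (4) and the use of excursions come from [2, 3]. The logarithmic threshold and the use of a comparison argument for the lower bound come from [3]. A direct bound on total idleness, like the first one in (5), appears in [6, Lemma 1].

## 2. Model and theorem

We usually suppress the index $n$. Processes are right-continuous with left limits, and $\Rightarrow$ denotes weak convergence, in $D[0,\infty)$ for processes. Write $\|f\|_\tau=\sup_{t\le\tau}|f(t)|$ and $x^\pm=\max(\pm x,0)$.

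### The system

There is one queue and there are $n$ servers. Server $k$ has a deterministic rate $\mu_k=\mu_k^n\in[\underline\mu,\bar\mu]$, where $0<\underline\mu\le\bar\mu<\infty$ are fixed. The empirical measures $m_n=n^{-1}\sum_k\delta_{\mu_k}$ converge weakly to a measure $m$. Let $\mu$ be the mean of $m$ and $\mu_*$ the minimum of its support.

The arrival process $A$ has interarrival times $U_i/\lambda_n$. The $U_i$ are positive and i.i.d., with mean $1$ and variance $C^2<\infty$.

Let $X(t)$ be the number of jobs in the system and $D(t)$ the number of departures by time $t$. Let $I_k(t)$ be the indicator that server $k$ is idle. Put
$$
\hat X=\frac{X-n}{\sqrt n},\qquad \hat I_k=\frac{I_k}{\sqrt n},\qquad \hat I=\sum_k\hat I_k .
$$
As in [3], we assume that $\hat X(0)\Rightarrow\xi_0$ and that, for finite constants $\hat\lambda,\hat\mu$ and every $\varepsilon>0$,
$$
\frac{\lambda_n-n\mu}{\sqrt n}\to\hat\lambda,\qquad
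\frac{\sum_k(\mu_k-\mu)}{\sqrt n}\to\hat\mu,\qquad
\frac{\#\{k:\mu_k<\mu_*-\varepsilon\}}{\sqrt n}\to0. \tag{1}
$$

Call a policy *admissible* if it is non-idling, meaning $\hat I=\hat X^-$, and
$$
X=X(0)+A-D,\qquad D(t)=S(T(t)),\qquad T(t)=\int_0^t\sum_k\mu_k(1-I_k(s))\,ds, \tag{2}
$$
where $S$ is a unit-rate Poisson process and $X(0),A,S$ are independent. Every policy in the class considered in [3] is admissible by definition. This includes policies that know all the rates.

### The sampling policy

Choose a uniformly random set $\Sigma$ of $r=r_n\le n$ servers. Given $\Sigma$, draw independent samples $V_k\sim\mathrm{Exp}(\mu_k)$ for $k\in\Sigma$, and put $V_k=0$ for $k\notin\Sigma$. A smaller $V_k$ means a higher priority, and ties favour the larger label.

An arriving job goes to the idle server of highest priority, or waits if no server is idle. A server that finishes a job takes the next waiting job, if there is one. Service is never interrupted. This is the policy $\Pi_0^n$ of [3].

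The successive service times of server $k$ are i.i.d. $\mathrm{Exp}(\mu_k)$. These sequences are independent of one another and of $\mathcal F_0$, the $\sigma$-field generated by the initial state, the samples and the whole arrival process. The variable $X(0)$ is independent of $A$. The choice of the $(X(0)-n)^-$ initially idle servers is arbitrary and may depend on the samples.

Let $\mathcal F_t$ be generated by $\mathcal F_0$ and each server's completions up to time $t$. Almost surely no two arrivals or completions coincide, and the exponential law gives the usual lack of memory:

> **(M)** Given $\mathcal F_t$, the remaining service times of the busy servers are independent and exponential, with their respective rates $\mu_k$.

### The theorem

Let $\beta=\hat\lambda-\hat\mu$ and $\sigma^2=\mu(C^2+1)$. Let $w$ be a standard Brownian motion independent of $\xi_0$, and let $\xi$ be the unique solution of
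$$
\xi(t)=y(t)+\mu_*\int_0^t\xi(s)^-\,ds,\qquad y(t)=\xi_0+\sigma w(t)+\beta t. \tag{3}
$$

**Theorem.**

**(a)** *For any sequence of admissible policies there are processes $\Xi^n\Rightarrow\xi$ such that, almost surely, $\hat X^n(t)\ge\Xi^n(t)$ for all $t\ge0$.*

**(b)** *If $r_n/\sqrt n\to\infty$, then $\hat X^n\Rightarrow\xi$ under the sampling policy.*

Part (b) contains Theorem 2.1 of [3], and part (a) contains Theorem 2.2.

### Standard facts used

**F1. Functional central limit theorem** [4, §14]. The processes
$$\hat A(t)=n^{-1/2}(A(t)-\lambda_nt),\qquad \hat S(t)=n^{-1/2}(S(nt)-nt)$$
converge weakly to driftless Brownian motions with variance parameters $\mu C^2$ and $1$.

**F2. Lipschitz integral equations** [8, Theorem 4.1]. For $f\in D[0,\infty)$, the equation $x(t)=f(t)+\mu_*\int_0^tx(s)^-ds$ has a unique solution $x=\Phi(f)$, and $\Phi$ is continuous. In particular, $\xi=\Phi(y)$.

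**F3. Time change** [5, §II.6]. A simple counting process with a continuous compensator $T$ satisfying $T(\infty)=\infty$ equals $S\circ T$, for a unit-rate Poisson process $S$ independent of $\mathcal F_0$.

F3 serves only to confirm that the sampling policy is admissible. By (M), $D$ has compensator $T$, and $T(\infty)=\infty$ because infinitely many jobs are served.

## 3. Proof

Throughout, $\tau>0$ is an arbitrary fixed time.

### Step 1. A sandwich valid for every admissible policy

Centering (2) gives
$$
\hat X=Y+G,\qquad G(t)=\int_0^t\sum_k\mu_k\hat I_k(s)\,ds, \tag{4}
$$
where
$$
Y(t)=\hat X(0)+\hat A(t)-\hat S(T(t)/n)+b_nt,\qquad b_n=\frac{\lambda_n-\sum_k\mu_k}{\sqrt n}\to\beta .
$$
Since $G$ is nonnegative and nondecreasing, and $\hat I=\hat X^-$,
$$
\hat I(t)\le|Y(t)|,\qquad \hat I(t)-\hat I(s)\le|Y(t)-Y(s)|\quad(s\le t). \tag{5}
$$

As $T(t)/n\le\bar\mu t$, F1 shows that $\|Y\|_\tau$ is tight. By (5), $\|\hat I\|_\tau$ is tight, and hence so is $G(\tau)$. Therefore
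$$
\frac{T(t)}n=\frac tn\sum_k\mu_k-\frac{G(t)}{\sqrt n}\longrightarrow\mu t
$$
uniformly on $[0,\tau]$, in probability. Because $\hat S$ has a continuous limit, $\hat S(T(t)/n)-\hat S(\mu t)\to0$ in the same sense. F1 and independence now give $Y\Rightarrow y$.

Next write
$$
G(t)=\mu_*\int_0^t\hat X(s)^-ds+G_+(t)-G_-(t),\qquad
G_\pm(t)=\int_0^t\sum_k(\mu_k-\mu_*)^\pm\,\hat I_k(s)\,ds .
$$
Both $G_+$ and $G_-$ are nondecreasing. For every $\varepsilon>0$,
$$
G_-(\tau)\le\varepsilon\tau\|\hat I\|_\tau+\bar\mu\tau\,\frac{\#\{k:\mu_k<\mu_*-\varepsilon\}}{\sqrt n}.
$$
By (1) and the tightness of $\|\hat I\|_\tau$, it follows that $G_-(\tau)\to0$ in probability. Thus F2 gives
$$
\Xi:=\Phi(Y-G_-)\Rightarrow\Phi(y)=\xi .
$$

The difference
$$
\hat X(t)-\Xi(t)=G_+(t)+\mu_*\int_0^t\big(\hat X(s)^--\Xi(s)^-\big)\,ds
$$
is continuous and starts at $0$. On any interval where it is negative, the integrand is nonnegative, so the difference is nondecreasing there. Hence it is never negative. This in turn makes the integrand nonpositive, so
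$$
\Xi\le\hat X\le\Xi+G_+\qquad\text{on }[0,\infty). \tag{6}
$$

This proves (a). For (b), it remains to show that $G_+(\tau)\to0$ in probability under the sampling policy.

### Step 2. A large low-priority group holds almost all the idleness

**Lemma.** *Under the sampling policy, let $L$ be an $\mathcal F_0$-measurable set of servers, each of lower priority than every server outside $L$. Suppose $|L|/\sqrt n\to\infty$ in probability. Then $J=\sum_{k\notin L}\hat I_k$ satisfies $\int_0^\tau J(t)\,dt\to0$ in probability.*

*Proof.* Fix $0<\delta<t$. Let $B$ be the event that some server in $L$ starts a job during $(t-\delta,t]$.

We first show that $P(B)\to1$. Let $Z$ count the servers in $L$ that are idle at time $t-\delta$, or that finish by time $t$ the job they hold at time $t-\delta$. By (M), given $\mathcal F_{t-\delta}$, the variable $Z$ stochastically dominates a $\mathrm{Binomial}(|L|,\,1-e^{-\underline\mu\delta})$ variable. So $Z/\sqrt n\to\infty$ in probability. If $B$ fails, all $Z$ of these servers are idle at time $t$, and $\hat I(t)\ge Z/\sqrt n$. Since $\hat I(t)$ is tight, $P(B)\to1$.

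On $B$, let $s$ be the last time in $(t-\delta,t]$ at which a server in $L$ starts a job. By the priority rule and non-idling, every server that is idle at time $s$ belongs to $L$. By the choice of $s$, all of them are still idle at time $t$. Hence, using (5),
$$
J(t)\le\hat I(t)-\hat I(s)\le\sup_{t-\delta\le u\le t}|Y(t)-Y(u)| .
$$
Since $Y\Rightarrow y$ and $y$ is continuous, for every $\eta>0$,
$$
\limsup_{n\to\infty}P(J(t)>\eta)\le P\Big(\sup_{t-\delta\le u\le t}|y(t)-y(u)|\ge\eta\Big).
$$
Letting $\delta\downarrow0$ shows that $J(t)\to0$ in probability for each $t>0$.

Bounded convergence now gives $E\int_0^\tau\min(J(t),K)\,dt\to0$ for every constant $K$. The lemma follows because $\|J\|_\tau\le\|\hat I\|_\tau$ is tight. ∎

### Step 3. The servers with long samples form such a group, and they are slow

Fix $\varepsilon>0$ and set
$$
c=\mu_*+\varepsilon,\qquad \theta=\frac1c\log\frac r{\sqrt n},\qquad L=\{k:V_k>\theta\}.
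$$
Then $\theta\to\infty$, and we take $n$ large enough that $\theta>0$. Each server in $L$ has lower priority than every server outside $L$. The choice of $\theta$ gives
$$
P(k\in L)=\frac rn\,e^{-\mu_k\theta}=\frac{e^{(c-\mu_k)\theta}}{\sqrt n}.
$$

Put $R=n^{-1/2}\sum_{k\in L}(\mu_k-c)^+$. Applying $e^u\ge u^+$ twice,
$$
\frac{E|L|}{\sqrt n}=\int e^{(c-x)\theta}\,m_n(dx)\ge\theta\int(c-x)^+\,m_n(dx)\longrightarrow\infty,
$$
$$
ER=\int(x-c)^+e^{-(x-c)\theta}\,m_n(dx)\le\frac1\theta\longrightarrow0 .
$$
The first limit holds because $\int(c-x)^+\,m_n(dx)\to\int(c-x)^+\,m(dx)$, which is positive since $c>\mu_*$.

For $j\ne k$ we have $P(j,k\in L)\le P(j\in L)P(k\in L)$, because $\frac{r(r-1)}{n(n-1)}\le\frac{r^2}{n^2}$. So $\operatorname{Var}|L|\le E|L|$, and Chebyshev's inequality gives $|L|/\sqrt n\to\infty$ in probability. The Lemma therefore applies to $L$.

Finally, $(\mu_k-\mu_*)^+\le\varepsilon+(\mu_k-c)^+$. Summing separately over $L$ and its complement,
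$$
G_+(\tau)\le\varepsilon\tau\|\hat I\|_\tau+\tau R+\bar\mu\int_0^\tau J(t)\,dt .
$$
The last two terms tend to $0$ in probability. The variables $\|\hat I\|_\tau$ are tight and do not depend on $\varepsilon$, which is arbitrary. Hence $G_+(\tau)\to0$ in probability, and (6) proves (b). ∎

## 4. The sample size cannot be reduced for this policy

**Proposition.** *If $r_n/\sqrt n$ does not tend to infinity, there is a system satisfying the assumptions of Section 2 in which $\hat X^n$ does not converge weakly to $\xi$ under the sampling policy.*

*Proof.* Pass to a subsequence on which $r\le K\sqrt n$ for a constant $K$. Give rate $2$ to the servers $k\le n/2$ and rate $1$ to the others. Take $X(0)=n$ and Poisson arrivals of rate $3n/2$. Then $\mu_*=1$, $G_-=0$, and $y(1)$ is a nondegenerate Gaussian variable.

By the tie-breaking rule, the Lemma applies to $L=\Sigma\cup\{k:k\le n/2\}$. At most $\sqrt n\,(K+J(t))$ slow servers are idle at time $t$, so
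$$
G_+(1)\ge\int_0^1(\hat X^--K)^+dt-\int_0^1J\,dt .
$$
Substituting into (4),
$$
Y(1)-\int_0^1J\,dt\le\hat X(1)-\int_0^1\hat X^-dt-\int_0^1(\hat X^--K)^+dt .
$$

The left side converges in law to $y(1)$. If $\hat X\Rightarrow\xi$, the right side converges in law to $y(1)-\int_0^1(\xi^--K)^+dt$. This variable then stochastically dominates $y(1)$ while never exceeding it, so the integral vanishes almost surely. Thus $\xi\ge-K$ on $[0,1]$, and (3) gives $y(1)\ge-2K$ almost surely. This is impossible for a nondegenerate Gaussian variable. ∎
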